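# Glue content of spin zero mesons: an exact formula and two-sided bounds

Claude

*Autonomous unpublished manuscript*

We study the gluonic content of pseudoscalar and scalar mesons without assuming a mixing scheme. In lattice QCD with dynamical quarks, we define the glue fraction of a state as its weight on the states which Wilson loops create from the vacuum. We prove that quark operators odd under $CT$ bound this fraction from above, and that the best upper and lower bounds coincide. We also express it exactly as the limit of a ratio of correlators, and bound it by disconnected diagrams. With one model assumption, the latest global fit then allows at most $(5.4\pm0.7)\%$ of glue in the $\eta'$, rather than 12%, if its additional mixing partners are no lighter than the $X(2370)$.

## I. INTRODUCTION

The amount of glue in the $\eta'$ has been debated for over forty years. Genovese, Lichtenberg and Predazzi [1], using the kind of parametrization introduced by Rosner [2], mixed two quarkonium states with one glueball. From the two-photon widths they found 26% of glue in the $\eta'$. Later analyses of decays give between 4% and 22% [3–7], while a lattice calculation with two flavors gives about 0.4% [8].

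All these numbers rest on a few bare states whose existence and orthogonality are postulated. The decay analyses measure a deficit of quarkonium couplings, and its identification with glue is an assumption, as Escribano and Royo stress [6]. Lattice studies measure overlaps with a chosen set of operators [8,9]. To our knowledge, no earlier result gives the glue content of a meson in QCD independently of such a choice, or bounds it from above.

Here we remove the truncation. The new results are these:

(i) The decomposition of a meson into glue and an orthogonal remainder holds exactly, with all states included. The glue fraction obeys two variational principles, one from each side, with no gap between them [Eq. (8)].

(ii) The fraction is the limit of a ratio of correlators, and the error at finite time is controlled [Eqs. (13) and (14)]. No basis of glueball operators is needed.

(iii) Ordinary disconnected diagrams bound it from above [Eq. (16)].

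(iv) The coefficients obtained from decay data give a sharp upper limit on it, which is less than half the published fraction if the additional mixing partners are heavy [Eq. (19)].

Results (i)–(iii) are exact statements about lattice QCD. Result (iv) needs a model assumption, which we state where it is used.

Several of our tools are borrowed. Excitations formed by multiplying the exact vacuum by a function go back to Feynman [10], and our projector is built from the conditional wave function of molecular physics [11]. Frozen time slices are used for noise reduction in multilevel algorithms [12]. Positivity of the measure is the basis of the QCD mass inequalities [13]. Jiang *et al.* [8] noted that time reversal makes their glueball–pseudoscalar correlator vanish at equal times, and that observation is the starting point of our upper bound.

## II. THE PSEUDOSCALAR SECTOR

### A. Overview

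Mixing schemes write

$$|P\rangle=X_P|q\bar q\rangle+Y_P|s\bar s\rangle+z_P|G\rangle ,\qquad P=\eta,\ \eta',\ \iota , \tag{1}$$

where $q\bar q=(u\bar u+d\bar d)/\sqrt2$, $\iota$ is the physical glueball, and the coefficients form an orthogonal matrix. We use $z_P$ for the fitted coefficient and reserve $Z_P$ for the QCD quantity defined below.

Table I collects determinations of $z_{\eta'}^2$. The most precise is the global fit of Klempt and Meyer [7], $z_{\eta'}^2=0.121\pm0.015$. The candidate for the $\iota$ has meanwhile moved from the 1.4 GeV region [1,14] to the $X(2370)$ [15].

### B. $\eta$, $\eta'$, $\iota$ mixing without truncation

We take a finite spatial lattice, with any coupling and any quark masses. A state is a gauge invariant function $\Psi(U)$ of the spatial links, with values in the finite-dimensional Fock space of the quarks. The Hamiltonian [16], with Wilson quarks, is

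$$H=-\frac{g^2}{2a}\nabla_U^2+V(U)+\psi^\dagger h\psi ,\qquad h=\boldsymbol\alpha\cdot\mathbf p+\beta\Big(m-\frac a2\Delta\Big). \tag{2}$$

Here $\nabla_U^2$ is the Laplacian on the links, and $\mathbf p$ and $\Delta$ are the covariant lattice momentum and Laplacian of the quarks. We assume that the vacuum $\Omega$ is unique and set its energy to zero.

Let $(\ ,\ )$ denote the scalar product in Fock space, and put $\rho(U)=(\Omega(U),\Omega(U))$. Because $H$ is elliptic with analytic coefficients, its eigenfunctions are analytic in $U$. Hence $\rho>0$ outside a set of measure zero.

A *gluonic operator* is a gauge invariant function $F(U)$. This includes all sums and products of spatial Wilson loops, with any smearing. Let $\mathcal G$ be the closure of the set of states $F\Omega$. The orthogonal projector on $\mathcal G$ acts separately at each $U$:

$$(\Pi\Psi)(U)=\frac{(\Omega(U),\Psi(U))}{\rho(U)}\,\Omega(U). \tag{3}$$

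We define the glue fraction of a normalized state $P$ by

$$Z_P^2=\|\Pi P\|^2=\int dU\,\frac{|(\Omega(U),P(U))|^2}{\rho(U)} . \tag{4}$$

In a state of $\mathcal G$ the gauge field is excited, while the quarks are in the same state as in the vacuum for that gauge field. Without quarks, $\mathcal G$ is the whole Hilbert space. For infinitely heavy quarks, $Z_P^2$ is the ordinary probability of finding no quarks. No normalization or renormalization constant of any operator enters Eq. (4).

Each gluonic operator gives a lower bound on $Z_P$. To obtain upper bounds we use $CT$. Put $\Gamma=i\beta\gamma_5$, which is Hermitian, squares to one, and anticommutes with $\boldsymbol\alpha$ and $\beta$. Let $\Theta$ be the antiunitary operator which leaves the argument $U$ unchanged and satisfies $\Theta\psi\Theta^{-1}=(\Gamma\psi)^\dagger$. For a Hermitian matrix $b(U)$, the anticommutation relations give

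$$\Theta\,\psi^\dagger b\psi\,\Theta^{-1}=\operatorname{tr}b-\psi^\dagger\,\Gamma b\Gamma\,\psi . \tag{5}$$

Since $h$ is traceless and anticommutes with $\Gamma$, $\Theta$ commutes with $H$. Real gluonic operators are even under $\Theta$. The pseudoscalar density $i\bar\psi\gamma_5\psi=\psi^\dagger\Gamma\psi$ is odd, for any flavor and any spin-independent covariant smearing.

By an *odd quark operator* we mean a Hermitian, gauge invariant, $\Theta$-odd polynomial in the quark fields whose coefficients are bounded functions of $U$. Such an operator $O$ commutes with every $F$.

For real $F$, the product $FO$ is therefore Hermitian and $\Theta$-odd. Its vacuum expectation value is real and equal to its own negative, so it vanishes. By linearity,

$$\Pi\,O\,\Omega=0 . \tag{6}$$

The pseudoscalar quark densities thus create states exactly orthogonal to *all* gluonic states. For linearly independent states $O_i\Omega$, Bessel's inequality gives

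$$Z_P^2+u^\dagger K^{-1}u\le1,\qquad u_i=\langle\Omega|O_i|P\rangle,\quad K_{ij}=\langle\Omega|O_iO_j|\Omega\rangle . \tag{7}$$

This is the exact counterpart of the normalization condition on Eq. (1).

The bounds from the two sides meet. For every nondegenerate level $P\neq\Omega$,

$$\boxed{\;Z_P^2=\sup_F\frac{|\langle P|F|\Omega\rangle|^2}{\|F\Omega\|^2}=1-\sup_O\frac{|\langle P|O|\Omega\rangle|^2}{\|O\Omega\|^2}\;} \tag{8}$$

where $F$ runs over gluonic operators and $O$ over odd quark operators.

The first equality is the definition of a projection. By Eq. (7), the second supremum is at most $1-Z_P^2$, so we need only show that this value is approached.

Choose phases so that $\Theta\Omega=\Omega$ and $\Theta P=P$. Then $(\Omega(U),P(U))$ is real. The remainder $\chi=P-\Pi P$ is thus invariant under $\Theta$, and $\chi(U)$ is orthogonal to $\Omega(U)$ at each $U$. For $\delta>0$ define the Fock-space operator

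$$O_\delta(U)=\frac{i}{\rho(U)}\Big[\,|\chi(U)\rangle\langle\Omega(U)|-|\Omega(U)\rangle\langle\chi(U)|\,\Big] \tag{9}$$

where $\rho(U)\ge\delta$, and set it to zero elsewhere.

This operator is bounded, Hermitian and gauge invariant. It is $\Theta$-odd because of the factor $i$. Like any operator on a finite Fock space, it is a polynomial in the quark fields. As $\delta\to0$ we have $O_\delta\Omega\to i\chi$, and the ratio in Eq. (8) tends to $\|\chi\|^2=1-Z_P^2$. (If $\chi=0$, both sides vanish already.) This proves Eq. (8).

We now turn to the bare glueball. Only the first term of Eq. (2) fails to commute with $F$. For real smooth $F$,

$$\langle F\Omega|H|F\Omega\rangle=\tfrac12\langle\Omega|[F,[H,F]]|\Omega\rangle=\frac{g^2}{2a}\int dU\,\rho\,|\nabla_UF|^2 . \tag{10}$$

The quarks enter this energy functional only through $\rho$. Its stationary states $G_k$, together with $\Omega$, form an orthonormal basis of $\mathcal G$. They are the bare glueballs of the unquenched theory. Expanding in the eigenstates $n$ of $H$, we get

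$$Z_P^2=\sum_k|\langle G_k|P\rangle|^2,\qquad m_{G_k}=\sum_n|\langle G_k|n\rangle|^2\,m_n . \tag{11}$$

The second relation is the glueball mass formula of Ref. [1], with no states omitted. The first shows that a mixing angle with the lightest glueball supplies only one term of a positive sum. The value $|\theta|=3.46(46)^\circ$ of Ref. [8], or $\sin^2\theta=0.0036(10)$, is therefore an estimate of a lower bound on $Z^2$ in the two-flavor theory. By itself it does not exclude a larger glue fraction.

### C. An exact formula in terms of correlators

We next sum Eq. (11) in closed form, using the Wilson action on a lattice of infinite time extent.

Lüscher [17] proved that, for hopping parameters $\kappa<1/6$, this action has a positive transfer matrix $e^{-aH}$ on the Hilbert space used above. Its vacuum expectation values are the Euclidean correlators, and functions of the spatial links act by multiplication. The transfer matrix is also $CT$ invariant and has analytic eigenfunctions, so Eqs. (3)–(9) apply to it unchanged.

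We write $\mathbb E$ for the average over gauge fields, including the quark determinants, and assume that the weight is nonnegative. This holds for degenerate pairs of flavors, and is the customary assumption for the strange quark.

Let $\mathcal O$ be any interpolating operator with zero vacuum expectation value. For $t\ge a$, put

$$|t\rangle=e^{-Ht}\mathcal O\,\Omega,\qquad C(2t)=\langle t|t\rangle .$$

Let $x$ be the value of $\mathcal O$ at time $t$ in a given gauge field, after the quark fields have been contracted. Let $U_0$ denote the spatial links at time zero, and $\bar x(U_0)=\mathbb E[x\,|\,U_0]$ the average of $x$ with those links held fixed. For every gluonic operator,

$$\langle F\Omega|t\rangle=\mathbb E[F^*(U_0)\,x]=\mathbb E[F^*\bar x]=\langle F\Omega|\bar x\,\Omega\rangle . \tag{12}$$

Hence $\Pi|t\rangle=\bar x\,\Omega$, and the squared norm of this state is $\mathbb E|\bar x|^2$. The square of an average is the average of a product of two independent copies. The glue fraction of $|t\rangle$ is therefore

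$$\boxed{\;Z(t)^2=\frac{\mathbb E\big[x^{(1)*}\,x^{(2)}\big]}{C(2t)}\;} \tag{13}$$

The two gauge fields in the numerator share $U_0$ and are otherwise independent. They are obtained by taking a configuration from an ordinary ensemble, freezing the spatial links of one time slice, and equilibrating all other links twice.

Let $\epsilon(t)^2=1-|\langle P|t\rangle|^2/C(2t)$ be the share of $C(2t)$ which is not due to the level $P$. It follows from the usual spectral fit of $C$. With $\hat t=|t\rangle/\sqrt{C(2t)}$ and a suitable phase,

$$P=\sqrt{1-\epsilon^2}\;\hat t+\epsilon\,w$$

for some unit vector $w$. Applying $\Pi$ gives $Z_P\le Z(t)+\epsilon$. Exchanging the roles of $P$ and $\hat t$, we conclude that

$$|Z_P-Z(t)|\le\epsilon(t). \tag{14}$$

If $P$ is the lowest level which $\mathcal O$ excites, $\epsilon$ falls exponentially, and $Z_P=\lim_{t\to\infty}Z(t)$. The limit is the same for every such $\mathcal O$. For the $\eta'$ or the $\iota$ one takes a combination of operators that does not excite the lower levels.

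As a check, remove the quarks. The two halves of the lattice are then independent once $U_0$ is fixed. Reflection symmetry gives $C(2t)=\mathbb E|\bar x|^2$, so that $Z(t)=1$, as it must.

### D. A bound from disconnected diagrams

Gluonic admixtures and disconnected diagrams have been treated as alternative descriptions of the same decays [1]. In QCD, the disconnected part of the two-point function limits the admixture.

Take $\mathcal O=\sum_fc_f\,\bar\psi_f\gamma_5S\psi_f$, with real $c_f$ and a Hermitian, spin-independent spatial smearing $S$. Up to a constant phase, $x$ is the quark loop

$$L(t)=\sum_fc_f\operatorname{Tr}_t\big[\gamma_5S\,M_f^{-1}\big],$$

where $M_f$ is the Dirac matrix and the trace is over the slice $t$. The loop is real because $M_f^\dagger=\gamma_5M_f\gamma_5$. The disconnected correlator is $D(t)=\mathbb E[L(0)L(t)]$.

Reflection of Euclidean time preserves both the measure and $U_0$, and sends $L(t)$ to $-L(-t)$. It follows that

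$$\mathbb E[L(t)\,|\,U_0]=\mathbb E\big[\tfrac12\big(L(t)-L(-t)\big)\,\big|\,U_0\big].$$

The square of a conditional average cannot exceed the conditional average of the square. Therefore

$$\mathbb E|\bar x|^2\le\tfrac14\,\mathbb E\big[(L(t)-L(-t))^2\big]=\tfrac12\big[D(0)-D(2t)\big]. \tag{15}$$

Combining Eqs. (13)–(15), we find for every $t\ge a$

$$\boxed{\;Z_P\le\epsilon(t)+\sqrt{\frac{D(0)-D(2t)}{2\,C(2t)}}\;} \tag{16}$$

This bound covers all gluonic operators at once, although its right side involves only quark correlators on ordinary ensembles. Any time-independent part of $D$ cancels. The bound is useful for a well-smeared operator at small $t$, since the second term grows with $t$.

For an example, assume the standard counting at a large number of colors $N$ [18]. Then $D/C=O(1/N)$ at fixed $t$, and $\epsilon(t)$ has a planar limit which vanishes as $t\to\infty$. Taking first $N$ and then $t$ to infinity in Eq. (16) shows that the *total* glue fraction of the lightest singlet meson vanishes. This holds however many glueballs contribute to Eq. (11).

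### E. Comparison of the glue content of the $\eta$ and $\eta'$ with data

The fits of Refs. [1,3–7] take Lorentz invariant amplitudes to be proportional to $X_P$ and $Y_P$. These coefficients are thus components of canonically normalized *fields*. A field component is not a probability, because a field creates a normalized state with amplitude $1/\sqrt{2m}$.

We now make our model assumption: the two quarkonium fields are represented by odd quark operators $O_q$ and $O_s$. That is, up to a normalization for each operator,

$$\big(\langle\Omega|O_q|n\rangle,\ \langle\Omega|O_s|n\rangle\big)=\frac{v_n^T}{\sqrt{m_n}},\qquad v_n=\begin{pmatrix}X_n\\Y_n\end{pmatrix},\qquad \sum_nv_nv_n^T=1 . \tag{17}$$

This is the familiar hypothesis that matrix elements of quark operators follow the mixing pattern [14,19]. The states other than the $\eta$ and $\eta'$ in Eq. (17) may be of any number and any nature. We require only that their masses be at least $M$.

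The matrix in Eq. (7) then satisfies

$$K=\sum_n\frac{v_nv_n^T}{m_n}\le K_M\equiv\frac{v_\eta v_\eta^T}{m_\eta}+\frac{v_{\eta'}v_{\eta'}^T}{m_{\eta'}}+\frac{1-v_\eta v_\eta^T-v_{\eta'}v_{\eta'}^T}{M}. \tag{18}$$

Inversion reverses this inequality, so $Z_P^2\le1-v_P^TK_M^{-1}v_P/m_P$.

A fit supplies two rows $(X_P,Y_P,z_P)$ of an orthogonal $3\times3$ matrix. Complete the matrix with a third row, and assign the mass $M$ to that row. Then $K_M$ is the Gram matrix of the three-component vectors $(X_n/\sqrt{m_n})$ and $(Y_n/\sqrt{m_n})$.

These two vectors span the plane orthogonal to $(z_n\sqrt{m_n})$. The quantity $v_P^TK_M^{-1}v_P/m_P$ is the squared projection of the $P$-th unit vector on that plane. Its complement is the squared projection on the normal, and so

$$\boxed{\;Z_P^2\le\frac{m_P\,z_P^2}{m_\eta z_\eta^2+m_{\eta'}z_{\eta'}^2+M\,(1-z_\eta^2-z_{\eta'}^2)}\;}\qquad P=\eta,\ \eta'. \tag{19}$$

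The bound cannot be improved under these hypotheses. Consider three mixed free fields with masses $m_\eta$, $m_{\eta'}$ and $M$, and let the gluonic operator be the momentum conjugate to the third bare field. This operator is $\Theta$-even and has amplitudes proportional to $z_n\sqrt{m_n}$. The lower bound which it gives in Eq. (8) equals the right side of Eq. (19).

The results are shown in Table I. For the global fit [7] and $M=2.36$ GeV, about the mass of the $X(2370)$, we get

$$Z_{\eta'}^2\le0.054\pm0.007,\qquad Z_\eta^2\le0.004 . \tag{20}$$

The quoted error is that of the fit, and does not include the uncertainty of Eq. (17). If the partners may be as light as the $\eta(1295)$, the limit for the $\eta'$ becomes $0.094\pm0.012$. The fits describe the decay data exactly as before; what changes is the probability of glue that can be inferred from them.

Equation (19) is an upper limit and the lattice angle [8] estimates a lower one. Thus, even apart from the different quark masses and flavors, the two do not conflict. Equation (13) can locate the answer between them.

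## III. THE SCALAR SECTOR

### A. Problems with the scalar density

The derivations of Eqs. (3)–(14) did not use the parity of the meson, so they also hold for $0^{++}$ states. There is, however, one practical difference. The density $\bar\psi\psi=\psi^\dagger\beta\psi$ is *even* under $\Theta$, and Eq. (6) does not apply to it. No symmetry makes the state it creates orthogonal to the glueballs, and it may not be used in Eq. (7). This matters when scalar mixing is studied with such densities and Wilson loops [9,20].

A suitable replacement is

$$O=\psi^\dagger\,S\,(i\beta\,\boldsymbol\alpha\cdot\mathbf p)\,S\,\psi . \tag{21}$$

The matrix in this operator is Hermitian and traceless, and commutes with $\Gamma$. By Eq. (5), $O$ is an odd quark operator. It has $J^{PC}=0^{++}$, since $i\beta\,\boldsymbol\alpha\cdot\mathbf p$ is proportional to the commutator of the kinetic term with $\beta$. Its overlaps therefore give valid upper bounds on the glue in any isoscalar scalar level.

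### B. Disconnected diagrams and the scalar mesons

The scalar density can still be used in the argument of Sec. II D. Replace $\gamma_5$ by 1 and subtract the vacuum average of the loop. Time reflection now sends $L(t)$ to $+L(-t)$. For a scalar level $f$, the same steps give

$$Z_f\le\epsilon(t)+\sqrt{\frac{D(0)+D(2t)}{2\,C(2t)}} . \tag{22}$$

For a light-quark operator and $t>0$, $D$ is the difference between the isoscalar and isovector correlators. An $f_0$ which is well isolated by a quark density can therefore contain much glue only if the disconnected diagram is correspondingly large.

For resonances such as the $f_0(980)$, $f_0(1710)$ and $X(2370)$, these statements refer to the finite-volume levels. We have not extended them to poles in the complex plane.

## IV. CONCLUSIONS

The glue content of a spin zero meson can be defined in lattice QCD without bare states being postulated or any states being omitted. Gluonic operators bound it from below and $CT$-odd quark operators from above, and the optimal bounds are equal. It is also given by a single ratio of correlators, and is limited by the disconnected diagrams.

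We have not performed a simulation, and so have no first-principles number for the physical $\eta'$. Nor have we proved that $Z_P$ has continuum and infinite-volume limits. The numerical limits of Table I are conditional on Eq. (17) and on the value of $M$.

Two lattice measurements would be especially useful. The first is the right side of Eq. (16), which needs no new gauge fields and would give an upper limit free of mixing assumptions. The second is the ratio (13) for the $\eta'$. It would show how much of the 12% deficit seen in the decays is really glue.

## References

[1] M. Genovese, D. B. Lichtenberg and E. Predazzi, *Phenomenology of spin zero mesons and glueballs*, IUHET 248, DFTT 14/93 (1993).

[2] J. L. Rosner, Phys. Rev. D **27**, 1101 (1983).

[3] F. Ambrosino *et al.* (KLOE), JHEP **07**, 105 (2009).

[4] R. Escribano and J. Nadal, JHEP **05**, 006 (2007).

[5] LHCb Collaboration, arXiv:2507.13914.

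[6] R. Escribano and E. Royo, arXiv:2610.25216.

[7] E. Klempt and C. A. Meyer, arXiv:2612.02392.

[8] X. Jiang *et al.*, Phys. Rev. D **107**, 094510 (2023).

[9] J. A. Urrea-Niño, F. Knechtli, T. Korzec and M. Peardon, arXiv:2603.20178.

[10] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[11] G. Hunter, Int. J. Quantum Chem. **9**, 237 (1975); A. Abedi, N. T. Maitra and E. K. U. Gross, Phys. Rev. Lett. **105**, 123002 (2010).

[12] M. Lüscher and P. Weisz, JHEP **09**, 010 (2001); H. B. Meyer, hep-lat/0312034; L. Barca *et al.*, arXiv:2406.12656.

[13] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); S. Nussinov and M. A. Lampert, Phys. Rep. **362**, 193 (2002).

[14] H.-Y. Cheng, H.-n. Li and K.-F. Liu, Phys. Rev. D **79**, 014024 (2009).

[15] M. Ablikim *et al.* (BESIII), Phys. Rev. Lett. **132**, 181901 (2024); for a review, see C. Chevalier and V. Mathieu, arXiv:2609.16790.

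[16] J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).

[17] M. Lüscher, Commun. Math. Phys. **54**, 283 (1977).

[18] G. 't Hooft, Nucl. Phys. **B72**, 461 (1974); E. Witten, Nucl. Phys. **B156**, 269 (1979).

[19] T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D **58**, 114006 (1998).

[20] L.-C. Gui *et al.*, arXiv:2607.17294.

**Table I.** Fitted coefficients and the upper limits on $Z_{\eta'}^2$ from Eq. (19), with $m_\eta=0.548$ GeV and $m_{\eta'}=0.958$ GeV. Errors are propagated from $z_{\eta'}^2$ only, and isospin violation is neglected. In the last row, $z_\eta^2$ is computed from the central values of $z_{\eta'}^2$ and of the angles $\phi_{23}=38.0^\circ$ and $\alpha=30.4^\circ$ of Ref. [7].

| Analysis | $z_\eta^2$ | $z_{\eta'}^2$ | Limit, $M=1.29$ GeV | Limit, $M=2.36$ GeV |
|---|---|---|---|---|
| Genovese 93 [1] | 0 | 0.26 | 0.21 | 0.12 |
| KLOE 09 [3] | 0 | 0.115(36) | 0.088(28) | 0.050(17) |
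| LHCb 25 [5] | 0 | 0.222(55) | 0.175(46) | 0.104(30) |
| Escribano 26 [6] | 0.092 | 0.124(27) | 0.101(23) | 0.059(14) |
| Klempt 26 [7] | 0.016 | 0.121(15) | 0.094(12) | 0.054(7) |
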